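# Learning VC Classes from a Random Walk on an Unknown Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Markovian model of learning introduced by Aldous and Vazirani. Labeled examples sit at the vertices of an unknown weighted graph, a stationary random walk visits them, and each label must be predicted before it is revealed. We ask how long the walk has to run before the fraction of mistakes falls below $\epsilon$, when the graph has $N$ vertices and the labels come from a class of VC dimension $d$.

We prove that, for fixed $d$ and $\epsilon$, the answer is $\Theta\big((\log N)^{\lfloor\log_2 d\rfloor}\big)$. The upper bound holds for every class and every graph, *whatever its mixing time*. The lower bound holds on simple regular graphs, and rules out any guarantee polynomial in $d$ and $\log N$. For walks on unweighted graphs started at an arbitrary vertex, the exponent is larger by exactly one.

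**keywords:** VC dimension, reversible Markov chains, learning without mixing, mistake bounds, graphs of large girth.

## 1 Introduction and main results

Let $\mathcal C$ be a class of functions from a set $\mathcal X$ to $\{0,1\}$. An *environment* for $\mathcal C$ consists of an irreducible reversible transition matrix $P$ on a finite set $V$, a map $\varphi:V\to\mathcal X$, and a target $c\in\mathcal C$. Thus $P$ is the random walk on a connected weighted undirected graph, and vertex $v$ carries the example $\varphi(v)$ with label
$$\ell(v)=c(\varphi(v)).$$
Let $X_0,X_1,\dots$ be the walk, started from its stationary law $\pi$. In round $t$ the learner sees $\varphi(X_t)$, predicts $\ell(X_t)$, and is then told the correct value. The learner may randomize. It knows $\mathcal C$, the number of rounds, and a bound $N\ge 3$ on $|V|$, but it does not know $P$, $\varphi$ or $c$.

With independent examples, order $d$ samples suffice for any fixed error rate, where $d$ is the VC dimension of $\mathcal C$ [5, 13]. What replaces this statement when the examples come from a random walk? In particular, does a number of steps polynomial in $d$ and $\log N$ suffice on every graph?

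The graph should be thought of as exponentially large. For instance, $V$ may be the configuration space of a physical system in equilibrium, and $\varphi$ a measurement whose dependence on the configuration is unknown. Three features distinguish the problem from its classical counterpart.

- $(i)$ The mixing time is unrestricted. The walk may stay in a small part of the graph during the whole experiment. Errors must therefore be counted along the trajectory, and no subsample needs to be nearly independent.
- $(ii)$ The examples are not known in advance. If the set $\varphi(V)$ were given, the halving algorithm [15] would make $O(d\log N)$ mistakes.
- $(iii)$ Reversibility is essential. Place the successive queries of a binary search for a random threshold along a directed cycle. Every label is a fair coin until the walk wraps around, so order $N$ steps are needed although $d=1$.

### 1.1 Results: Stationary walks

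Let $T(\mathcal C,N,\epsilon)$ be the least $n\ge1$ such that some learner makes at most $\epsilon n$ expected mistakes in the first $n$ rounds, in every environment with at most $N$ vertices. Restarting this learner gives at most $\epsilon(n+T)$ expected mistakes over any horizon $n$. The *learning time* is
$$T(d,N,\epsilon)=\sup\{T(\mathcal C,N,\epsilon):\ \mathrm{VCdim}(\mathcal C)\le d\}.$$
Logarithms are natural unless a base is shown. Our main result determines the order of the learning time for every $d$.

**Theorem 1.1.** *For every $d\ge1$ and $\epsilon\in(0,1/2)$ there are positive constants $C_1,C_2$, depending only on $d$ and $\epsilon$, such that for all $N\ge3$*
$$C_1(\log N)^{\lfloor\log_2 d\rfloor}\ \le\ T(d,N,\epsilon)\ \le\ C_2(\log N)^{\lfloor\log_2 d\rfloor}.$$

Every VC class can therefore be learned in time polylogarithmic in the size of the graph, with no assumption on mixing. On the other hand, each doubling of the VC dimension costs another factor $\log N$, so the learning time is not bounded by any polynomial in $d$ and $\log N$. A bound independent of $N$ holds for $d=1$ and fails for $d=2$.

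### 1.2 Overview of other results

The constant $C_2$ given by our proof is very large, and the corresponding learner comes from a minimax argument. Theorem 3.1 gives an explicit learner with explicit constants, at the price of replacing the exponent by $\lceil\log_2(3d/\epsilon)\rceil$. Theorem 3.2 is an explicit lower bound. Together they give
$$T(d,N,1/4)=(\log N)^{(1+o(1))\log_2 d}$$
whenever $d\to\infty$ and $\log d=(\log N)^{o(1)}$. Theorem 3.3 treats walks that start at an arbitrary vertex.

All these results concern the number of observations. We make no claim about running time.

### 1.3 Related work

The model is due to Aldous and Vazirani [2], who studied the predictive value of Occam algorithms in it. Such arguments rely on a short description of the target, which a VC class need not provide. To our knowledge, the learning time of general VC classes in this model had not been determined.

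The closest result is that of Gamarnik [12], who proved that VC classes can be learned from a Markov chain with a sample size that scales with the inverse spectral gap. His guarantee, like those based on mixing coefficients [17], controls the error under $\pi$, and for that purpose some mixing assumption is unavoidable. The inverse gap can be a power of $N$ on unweighted graphs, and it is unbounded on weighted ones. Adams and Nobel [1] proved uniform convergence for VC classes under every ergodic process, without a rate.

A second line of work assumes knowledge of the process. References [3, 6] use the random walk on the hypercube to obtain efficient algorithms for particular classes. Voitovych, Shetty, Golowich and Rakhlin [16] recently removed mixing assumptions for all VC classes, given an approximate simulator of the sequence of examples. Their bounds depend on the divergence between the simulator and the true process, or on the time-bounded Kolmogorov complexity of the process. In our setting $P$ and $\varphi$ are arbitrary and unknown.

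Our proofs use several known ideas. Lemma 4.2 is a resolvent version of the entropy inequalities of Erschler and Karlsson [9] and of Benjamini, Duminil-Copin, Kozma and Yadin [4]. Theorem 3.1 uses the one-inclusion predictor of Haussler, Littlestone and Warmuth [13]. Chernozhukov, Wüthrich and Zhu [7] used structured groups of permutations for prediction with dependent data, under ergodicity conditions. The sharp upper bound combines reflection positivity [11] with an energy decrement in the style of Frieze and Kannan [10]. The linear escape of a stationary walk on a graph of large girth was exploited by Linial, Magen and Naor [14] in the study of metric embeddings.

## 2 Illustration of the main results

We first give an example, and then describe informally where the exponent comes from.

### 2.1 Slowly mixing spin systems

Consider stationary Glauber dynamics for an Ising model on $p$ spins with arbitrary unknown couplings. Suppose that each configuration is observed through an unknown map $\varphi$ and labeled by a class of VC dimension $d$. Here $N=2^p$. At low temperature the inverse spectral gap can be exponential in $p$, and so are the bounds based on mixing. By Theorem 1.1, for fixed $d$ and $\epsilon$, it suffices to observe $O(p^{\lfloor\log_2d\rfloor})$ updates at any temperature.

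### 2.2 Four samples at two time scales

Leave-one-out arguments need the test point to be interchangeable with the training points. By reversibility, $X_t$ and $X_{t-1}$ are interchangeable. Now consider
$$X_t,\quad X_{t-1},\quad X_{t-1-\tau},\quad X_{t-2-\tau},$$
where $\tau$ is geometric with mean much larger than $\log N$. Reversing the four points preserves their law. Exchanging the first two nearly preserves it, because the end of a long walk says little about which of two neighboring vertices it started from. This holds even if the two pairs are strongly dependent.

These two symmetries can move any of the four points to the front. Each further time scale costs a factor $\log N$ and doubles the number of interchangeable points. We will show that learning becomes possible once this number exceeds $d$.

## 3 Explicit bounds and arbitrary start: Statement of the results

Throughout, $d\ge1$, $N\ge3$ and $\epsilon\in(0,1/2)$. We set $k=\lfloor\log_2d\rfloor$.

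**Theorem 3.1.** *Let $q=\lceil\log_2(3d/\epsilon)\rceil$. Then*
$$T(d,N,\epsilon)\le\Big\lceil\frac6\epsilon\Big(\frac{12\,q^2\log N}{\epsilon}\Big)^{q}\Big\rceil .$$
*The learner applies the one-inclusion predictor to $2^{q+1}-1$ past examples, taken at random times chosen independently of the data.*

In this theorem and in the upper bound of Theorem 1.1, $\log N$ may be replaced by any known upper bound $h\ge1$ on the Shannon entropy of $\pi$.

Define $T^*(d,N,\epsilon)$ in the same way as $T(d,N,\epsilon)$, but for simple random walks on connected unweighted graphs, with the starting vertex chosen as part of the environment.

**Theorem 3.2.** *Let $\gamma=1/2-\epsilon$ and, for $m\ge1$, let*
$$R_m=\Big\lfloor\frac{\gamma\log N}{80\,m^2\log(5m/\gamma)}\Big\rfloor .$$
*Then $T^*(d,N,\epsilon)>R_{k+1}^{\,k+1}$, and $T(d,N,\epsilon)>R_k^{\,k}$ if $k\ge1$. These bounds hold on simple regular graphs, even if the learner knows the graph and sees the current vertex. For each $d$, each bound is attained by a single countable class that does not depend on $N$ or $\epsilon$.*

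**Theorem 3.3.** *We have*
$$T^*(d,N,\epsilon)\le\big\lceil100\,\epsilon^{-2}\,T(d,N,\epsilon/10)\log N\big\rceil.$$
*Consequently, for fixed $d$ and $\epsilon$, $T^*(d,N,\epsilon)=\Theta\big((\log N)^{k+1}\big)$.*

The lower bound in Theorem 1.1 follows from Theorem 3.2 and from $T\ge1$. The last assertion of Theorem 3.3 follows from its first assertion and Theorems 1.1 and 3.2.

## 4 Proofs

For laws $\mu,\nu$ on a finite set, let $\mathsf H(\mu,\nu)^2=\sum_x(\sqrt{\mu(x)}-\sqrt{\nu(x)})^2$. The Hellinger distance $\mathsf H$ is a metric and does not increase when the same Markov kernel is applied to both laws. It bounds the total variation distance, and also $|\sqrt{\mu(E)}-\sqrt{\nu(E)}|$ for every event $E$. We write $h=\log N$.

### 4.1 Upper bounds

Fix $R\ge4$. A *gap of level* $j\ge0$ is a geometric variable $\tau$ on $\{1,2,\dots\}$ with mean $R^j$. Let $G_j=\mathbb E P^\tau$. This kernel is reversible with respect to $\pi$, and $G_0=P$.

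A *word* $w=w_1\cdots w_{|w|}$ is a finite, possibly empty, sequence of levels. Its *positions* are $0,\dots,|w|$. Define
$$Q_w(y_0,\dots,y_{|w|})=\pi(y_0)\prod_{i=1}^{|w|}G_{w_i}(y_{i-1},y_i),\qquad \mathrm{span}(w)=\sum_{i=1}^{|w|}R^{w_i}.$$
Extend the stationary walk to negative times, and let $\tau_i$ be independent gaps of levels $w_i$. By reversibility, $Q_w$ is the law of $(X_t,X_{t-\tau_1},X_{t-\tau_1-\tau_2},\dots)$.

Let $Y\sim Q_w$. A *rule* for $w$ is a $[0,1]$-valued function $f$ of the examples $\varphi(Y_i)$, $i\ge0$, and the labels $\ell(Y_i)$, $i\ge1$. Its *error* is $\mathbb E|f-\ell(Y_0)|$. A *prior* is a finitely supported law on environments with at most $N$ vertices. The next proposition reduces both upper bounds to finding good rules.

**Proposition 4.1.** *Suppose that for every prior there are a word of span at most $S$ and a rule for it whose error, averaged over the prior, is at most $\epsilon'$. Then for every $n$ some learner makes at most $\epsilon'n+S$ expected mistakes in the first $n$ rounds, in every environment.*

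*Proof.* Given a word and a rule $f$, the learner draws fresh gaps in round $t$. If their sum is at most $t$, it evaluates $f$ on the corresponding observations and predicts $1$ with probability $f$. Otherwise it predicts $0$. Since $\sum_{t\ge0}\mathbb P(\sum_i\tau_i>t)=\mathrm{span}(w)$, the claimed bound holds on average over the given prior.

It remains to exchange the quantifiers. Predictions do not affect observations, so a learner is specified by its probability of predicting $1$ after each history of observations. Learners thus form a convex set that is compact in the product topology. In a fixed environment, the expected number of mistakes is an affine function of finitely many coordinates.

By the minimax theorem, for every finite set of environments some learner satisfies the bound in all of them. By compactness, one learner satisfies it in every environment. ∎

#### 4.1.1 Technical lemmas

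The first lemma is our substitute for mixing. It is proved in the supplementary material.

**Lemma 4.2.** *Let $Y\sim Q_a$ for a word $a$, let $i,i'$ be positions of $a$, and let $j\ge1$. Then*
$$\mathbb E\,\mathsf H\big(G_j(Y_i,\cdot),G_j(Y_{i'},\cdot)\big)^2\le \mathrm{span}(a)\,h/R^j .$$

For words $a,b$ and a position $i$ of $a$, let $Q^i_{a,b}$ be the law of $(Y,Z)$ generated as follows. Draw $Y\sim Q_a$, then $Z_1\sim G_{b_1}(Y_i,\cdot)$, then $Z_2\sim G_{b_2}(Z_1,\cdot)$, and so on up to $Z_{|b|}$. Thus $b$ is attached at position $i$, and $Q^{|a|}_{a,b}=Q_{ab}$.

**Corollary 4.3.** *Suppose that $b_1$ exceeds every letter of $a$. Then, for all positions $i,i'$ of $a$,*
$$\mathsf H(Q^i_{a,b},Q^{i'}_{a,b})^2\le \mathrm{span}(a)\,h/R^{b_1}\le|a|\,h/R. \tag{1}$$
*If moreover $a$ is a palindrome, the same bound holds for the squared distance between $Q_{ab}$ and its image under reversal of positions $0,\dots,|a|$. If $b$ is empty, both statements hold with distance zero.*

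*Proof.* The case of empty $a$ is trivial. Otherwise, the two laws in (1) differ only in the conditional law of $Z_1$ given $Y$. Their squared distance is therefore the expectation in Lemma 4.2.

If $a$ is a palindrome, reversibility makes $Q_a$ invariant under reversal. The reversal therefore maps $Q^{|a|}_{a,b}$ to $Q^0_{a,b}$. ∎

We will also compose permutations of positions. By the triangle inequality, a composition moves a law by at most the sum of the distances by which its factors move that law.

The next proposition embeds $r=2^{k+1}$ copies of a word in a single longer word. Their test points are nearly interchangeable, and the copies are positively correlated up to a small error.

Put $\eta=\sqrt{h/R}$. We write $O_w(\eta)$ for a quantity whose absolute value is at most $\eta$ times a constant depending only on $w$ and $k$. For a map $\iota$ between sets of positions, $Y\circ\iota$ denotes $(Y_{\iota(0)},Y_{\iota(1)},\dots)$.

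**Proposition 4.4.** *For every word $w$ over $\{0,\dots,k\}$ there are a word $w'$ over the same alphabet and a set $M$ of $r$ positions of $w'$, with the following property. For each $i\in M$ there are an injection $\iota_i$ from the positions of $w$ to those of $w'$ and a permutation $\sigma_i$ of the positions of $w'$. None of these objects depends on $P$ or $R$, and for $Y\sim Q_{w'}$:*

- *(a) $\iota_i(0)=i$, and $\iota_i(p)\notin M$ for $p\ge1$.*
- *(b) The law of $Y\circ\iota_i$ is within $O_w(\eta)$ of $Q_w$ in total variation.*
- *(c) For every $F:V^{|w|+1}\to[0,1]$,*
$$\mathbb E\prod_{i\in M}F(Y\circ\iota_i)\ge(\mathbb E_{Q_w}F)^{|M|}-O_w(\eta).$$
- *(d) $\sigma_i(0)=i$, and the law of $Y\circ\sigma_i$ is within $O_w(\eta)$ of $Q_{w'}$ in total variation.*

*Proof.* For $j=-1,0,\dots,k$ we construct a word $W_j$, a set $M_j$ of $2^{j+1}$ positions, and injections satisfying (a)–(c). All of $M_j$ will lie among the positions of a prefix $a_j$ of $W_j$ whose letters are at most $j$. Start with $W_{-1}=w$, $M_{-1}=\{0\}$, the identity injection, and the empty prefix.

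Given stage $j-1$, write $W_{j-1}=ab$, where $a$ is the longest prefix with letters at most $j$. Then $a$ extends $a_{j-1}$, and $b$ is empty or starts with a letter larger than $j$. With $\bar a$ denoting the reversal of $a$, set
$$a_j=a\,j\,j\,\bar a,\qquad W_j=a_j\,b .$$
Split a sample for $W_j$ into four parts:

- the vector $U$ at positions $0,1,\dots,|a|$;
- the middle point $O$ at position $|a|+1$;
- the vector $U'$ at positions $2|a|+2,\,2|a|+1,\dots,|a|+2$, in this order;
- the remaining vector $Z$, which corresponds to $b$.

Both $(U,Z)$ and $(U',Z)$ are indexed by the positions of $W_{j-1}$. Let $M_j$ consist of the copies of $M_{j-1}$ in $U$ and in $U'$. Define the new injections by applying the old ones to $(U,Z)$ and to $(U',Z)$, respectively. Property (a) is preserved.

By Corollary 4.3, changing the position of $a_j$ at which $b$ is attached changes the law by $O_w(\eta)$. If $b$ is attached at position $|a|$, then $(U,Z)$ has law exactly $Q_{W_{j-1}}$. If it is attached at position $|a|+2$, the same is true of $(U',Z)$. Hence (b) is preserved.

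For (c), attach $b$ at the middle point. By the Markov property and reversibility, $U$ and $U'$ are now independent and identically distributed given $(O,Z)$. Let $\Phi$ be the product in (c) at stage $j-1$. Then
$$\mathbb E\,\Phi(U,Z)\Phi(U',Z)=\mathbb E\big[\mathbb E(\Phi(U,Z)\mid O,Z)^2\big]\ge\big(\mathbb E\,\Phi(U,Z)\big)^2\ge(\mathbb E_{Q_w}F)^{2|M_{j-1}|}-O_w(\eta).$$
The last step uses the induction hypothesis, since the law of $(U,Z)$ is within $O_w(\eta)$ of $Q_{W_{j-1}}$. Returning to $Q_{W_j}$ costs another $O_w(\eta)$. This completes the induction, and we take $w'=W_k=a_k$ and $M=M_k$.

It remains to prove (d). For $j<k$, the palindrome $a_j$ is a prefix of $a_{j+1}$, and hence of $w'$. The letter following it is $j+1$: this letter either followed $a_j$ already in $W_j$, or was inserted at stage $j+1$. Let $\mathrm{rev}_j$ reverse the positions of $a_j$ and fix all others. By Corollary 4.3, each $\mathrm{rev}_j$ with $j\le k$ moves $Q_{w'}$ by $O_w(\eta)$.

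Since $M_j=M_{j-1}\cup\mathrm{rev}_j(M_{j-1})$, every $i\in M$ is the image of $0$ under a composition of at most $k+1$ of these reversals. Let $\sigma_i$ be this composition. ∎

#### 4.1.2 Proof of Theorem 3.1

We use the following result of [13]. For a class of VC dimension at most $d$ there is a deterministic predictor, invariant under reordering of its training sample, with this property: for every finite sequence labeled by a member of the class, at most $d$ entries are mispredicted when each is predicted from all the others.

Let $z_0$ be the one-letter word $0$, and let $z_j=z_{j-1}\,j\,z_{j-1}$. The word $z_j$ is a palindrome with $2^{j+1}$ positions. Since $R\ge4$, induction gives $\mathrm{span}(z_j)\le2R^j$.

Put $Q=Q_{z_q}$. For $j<q$, the prefix $z_j$ of $z_q$ is followed by the letter $j+1$. By Corollary 4.3, reversing the first $2^{j+1}$ positions moves $Q$ by at most $\sqrt{2h/R}$. Reversing all positions preserves $Q$.

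Any entry can be brought to position $0$ by these reversals. For $j=q,q-1,\dots,0$, reverse the first $2^{j+1}$ positions if the entry currently lies in their second half. Let $E_i$ be the event that entry $i$ is mispredicted from the others. It follows that
$$\sqrt{Q(E_0)}\le\sqrt{Q(E_i)}+q\sqrt{2h/R}\qquad\text{for every } i.$$
Square, average over $i$, and use $\sum_iQ(E_i)\le d$ to obtain
$$Q(E_0)\le d\,2^{-q}+4q^2h/R .$$
For $R=12q^2h/\epsilon$ this is at most $2\epsilon/3$ in every environment. The learner in the first paragraph of the proof of Proposition 4.1 therefore makes at most $2\epsilon n/3+2R^q$ expected mistakes. This is at most $\epsilon n$ for $n\ge6R^q/\epsilon$. ∎

#### 4.1.3 Proof of the upper bound in Theorem 1.1

Fix a prior, and from now on include the choice of environment in all expectations. For a word $w$, let $f_w$ be the conditional probability that $\ell(Y_0)=1$ given the arguments of a rule. Set $f_w=1/2$ on arguments of probability zero. Define
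$$\rho(w)=\mathbb E(\ell(Y_0)-f_w)^2=\mathbb E f_w(1-f_w)\le 1/4 .$$
The rule $f_w$ has error $2\rho(w)$, and it minimizes the squared loss among all rules for $w$. We claim that, with $w'$ as in Proposition 4.4,
$$\rho(w')\le\rho(w)-\rho(w)^{2r}/r^2+O_w(\eta). \tag{2}$$
The implied constant does not depend on the prior.

Let $Y\sim Q_{w'}$. For $i\in M$, put $L_i=\ell(Y_i)$, and let $f_i$ be the value of $f_w$ on the sample $Y\circ\iota_i$.

Since $r>d$, every $r$-tuple of examples has a labeling that no member of $\mathcal C$ realizes. Fix one such labeling for each tuple, and let $(\beta_i)_{i\in M}$ be the one for $(\varphi(Y_i))_{i\in M}$. Set
$$I_i=\mathbf 1\{L_i=\beta_i\},\qquad p_i=\beta_if_i+(1-\beta_i)(1-f_i).$$
Then $\prod_iI_i=0$, while $p_i\ge f_i(1-f_i)$. Apply (c) in each environment with $F=f_w(1-f_w)$, and then apply Jensen's inequality to the prior. This gives
$$\mathbb E\Big[\prod_{i\in M}p_i-\prod_{i\in M}I_i\Big]\ge\rho(w)^r-O_w(\eta).$$
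Since $p_i-I_i=(1-2\beta_i)(L_i-f_i)$, the difference of products telescopes to $\sum_{i\in M}(L_i-f_i)\,\xi_i$, where
$$\xi_i=(1-2\beta_i)\prod_{i'\in M,\ i'<i}I_{i'}\prod_{i'\in M,\ i'>i}p_{i'}\ \in[-1,1].$$
Put $\theta=\rho(w)^r/r$. For some $i\in M$ we have $\mathbb E(L_i-f_i)\xi_i\ge\theta-O_w(\eta)$. By (b), $\mathbb E(L_i-f_i)^2\le\rho(w)+O_w(\eta)$. Expanding the square,
$$\mathbb E(L_i-f_i-\theta\xi_i)^2\le\rho(w)-\theta^2+O_w(\eta).$$

Truncating $f_i+\theta\xi_i$ to $[0,1]$ can only reduce the left side. By (a), none of the functions $f_{i'}$ uses the label at position $i$, so neither does $\xi_i$. Since $\sigma_i(0)=i$, the truncated function is a rule for $w'$ evaluated on $Y\circ\sigma_i$. By (d), evaluating this rule on $Y$ instead changes its squared loss by $O_w(\eta)$. This proves (2).

Now let $\delta=(\epsilon/4)^{2r}/r^2$ and $J=\lceil1/\delta\rceil$. Let $w^{(0)}$ be the empty word and $w^{(s+1)}=(w^{(s)})'$. These words depend only on $k$. We can therefore choose $A=A(d,\epsilon)\ge4$ so that, for $R=Ah$, the error term in (2) is at most $\delta/2$ for each of $w^{(0)},\dots,w^{(J-1)}$.

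If $\rho(w^{(s)})>\epsilon/4$ for all $s<J$, then (2) gives $\rho(w^{(J)})\le1/4-J\delta/2<0$, which is impossible. So one of these words has a rule with error at most $\epsilon/2$. Its span is at most $|w^{(J)}|R^k$. Proposition 4.1 now yields
$$T(d,N,\epsilon)\le\big\lceil2\epsilon^{-1}|w^{(J)}|\,(A\log N)^k\big\rceil .\qquad∎$$

### 4.2 Proof of Theorem 3.2

We treat both bounds at once, taking $m=k$ for the stationary walk and $m=k+1$ for an arbitrary start. Let $R=R_m$. We may assume $R\ge1$. Set
$$\Delta=\lceil4m/\gamma\rceil,\qquad g=\lceil2mR/\gamma\rceil .$$
We construct a family of linear orders such that the current vertex is usually a new maximum in one of them. We then define a class for which the label of such a vertex cannot be predicted.

#### 4.2.1 The orders

Erdős and Sachs [8] showed that for all integers $\Delta,\kappa\ge3$ there is a $\Delta$-regular graph with girth at least $\kappa$ and at most $\Delta^\kappa$ vertices. Let $\Gamma$ be a connected component of such a graph with $\kappa=26g$. Give its edges lengths in $[1,1+1/(g+1)]$ that are linearly independent over $\mathbb Q$. Write $D$ for the resulting shortest-path distance, and $D_0$ for the unweighted distance.

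For each $o$, the numbers $D(o,u)$, $u\in\Gamma$, are distinct, because shortest paths from $o$ to different vertices have different edge sets. The choice of lengths also ensures that
$$D_0(o,u)<D_0(o,v)\le g\quad\Longrightarrow\quad D(o,u)<D(o,v)\le2g. \tag{3}$$

**Lemma 4.5.** *There are no vertices $u_1,u_2,u_3,o_1,o_2,o_3$ of $\Gamma$ such that $D(o_i,u_j)\le2g$ and $D(o_i,u_j)<D(o_i,u_i)$ for all $i\ne j$.*

*Proof.* All six vertices would be within distance $6g$ of $u_1$. Shortest paths between them would lie in the $D_0$-ball of radius $12g$ around $u_1$, which induces a tree. Relabel so that $D(u_1,u_2)$ is the largest distance among the $u_i$. The four-point inequality for trees gives
$$D(o_3,u_3)+D(u_1,u_2)\le\max\{D(o_3,u_1)+D(u_2,u_3),\ D(o_3,u_2)+D(u_1,u_3)\}.$$
Hence $D(o_3,u_3)\le\max\{D(o_3,u_1),D(o_3,u_2)\}$, a contradiction. ∎

From now on, subscripts denote coordinates in $\Gamma^m$. Each $o\in\Gamma^m$ defines a linear order on $\Gamma^m$: we write $u\prec_ov$ if $D(o_j,u_j)<D(o_j,v_j)$ for the largest $j$ with $u_j\ne v_j$.

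Call a pair $(o,v)$ *admissible* if $D(o_j,v_j)\le2g$ for all $j$. When $m=k+1$, we also require $o_m=o^*$, where $o^*$ is a fixed vertex of $\Gamma$.

**Lemma 4.6.** *Let $A\subseteq\Gamma^m$. Suppose that for each $a\in A$ there is an admissible pair $(o,v)$ with $b\preceq_ov\preceq_oa$ for all $b\in A\setminus\{a\}$. Then $|A|\le2^k$.*

*Proof.* Fix $j$, and consider the elements of $A$ with prescribed coordinates above $j$. Let $a,b$ be two of them with $a_j\ne b_j$, and let $(o,v)$ be the pair for $a$. Since $v$ lies between $b$ and $a$ in the order $\prec_o$, it shares their coordinates above $j$. Consequently
$$D(o_j,b_j)\le D(o_j,v_j)\le2g,\qquad D(o_j,b_j)<D(o_j,a_j).$$
By Lemma 4.5, these elements take at most two values in coordinate $j$.

If $j=k+1$, they take at most one value. Indeed, then $o_j=o^*$, and exchanging $a$ and $b$ would reverse the strict inequality. Multiplying over the coordinates gives $|A|\le2^k$. ∎

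#### 4.2.2 The class

Let $\omega=(\omega_{o,v})$ be a family of bits indexed by the admissible pairs. For $u\in\Gamma^m$ define
$$\varphi_\omega(u)=\big(u,\ (\omega_{o,v})_{(o,v):\,v\prec_ou}\big),\qquad \ell_\omega(u)=\sum_{o:\ (o,u)\text{ admissible}}\omega_{o,u}\pmod 2 .$$
Let $\mathcal X$ be the set of all the points $\varphi_\omega(u)$. Let $c_\omega$ be the indicator of $\{\varphi_\omega(u):\ell_\omega(u)=1\}$, and let $\mathcal C$ consist of all the $c_\omega$. Since $\varphi_\omega$ is injective, $c_\omega(\varphi_\omega(u))=\ell_\omega(u)$.

**Lemma 4.7.** *The VC dimension of $\mathcal C$ is at most $2^k$.*

*Proof.* Consider a shattered set with at least two points. Some $c_\omega$ equals $1$ on it, so it has the form $\varphi_\omega(A)$ with $\ell_\omega=1$ on $A$. Fix $a\in A$. Choose $\omega'$ such that $c_{\omega'}$ vanishes at $\varphi_\omega(a)$ and equals $1$ on the rest of the set.

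For $b\in A\setminus\{a\}$ we must have $\varphi_{\omega'}(b)=\varphi_\omega(b)$. Thus every pair $(o,v)$ at which $\omega$ and $\omega'$ differ satisfies $b\preceq_ov$.

On the other hand, either $\varphi_{\omega'}(a)\ne\varphi_\omega(a)$ or $\ell_{\omega'}(a)\ne\ell_\omega(a)$. Thus at least one such pair satisfies $v\preceq_oa$. Lemma 4.6 now applies. ∎

Every concept used in this proof equals $1$ somewhere on the shattered set. The bound therefore also holds for the union of these classes over all $\Delta$ and $g$, placed on disjoint domains with each concept extended by zero. This union is the single countable class in the theorem.

#### 4.2.3 The walk

Consider the following chain on $\Gamma^m$. At each step, choose $j\in\{1,\dots,m\}$ with probability $p_j$ proportional to $R^{m-j}$, and move coordinate $j$ to a uniformly random neighbor.

This chain is a projection of a simple random walk. Take the vertex set $\Gamma^m\times(\mathbb Z/R^{m-1}\mathbb Z)$. Join $(u,i)$ to $(u',i')$ when $u,u'$ differ in exactly one coordinate $j$, by an edge of $\Gamma$, and $i+i'$ is congruent to one of $0,\dots,R^{m-j}-1$. This graph is simple, regular and connected. The logarithm of its size is at most
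$$26gm\log\Delta+m\log R\le80\,m^2R\,\gamma^{-1}\log(5m/\gamma)\le\log N .$$
Vertex $(u,i)$ carries the example $\varphi_\omega(u)$, and the target is $c_\omega$. When $m=k+1$, start the walk at a fixed vertex with $u_m=o^*$. Write $X_t$ for the projection of the walk to $\Gamma^m$.

Call time $t$ a *record* if there is an $o$ such that $(o,X_t)$ is admissible and $X_s\prec_oX_t$ for all $s<t$.

**Lemma 4.8.** *Each time $t<R^m$ is a record with probability at least $1-\gamma$.*

*Proof.* Let $t_j$ be the last step, up to $t$, at which a coordinate above $j$ moved, with $t_j=0$ if there is none. Let $o_j$ be coordinate $j$ of $X_{t_j}$. In particular, $o_m=o^*$ when $m=k+1$.

Let $\nu_j$ be the number of moves of coordinate $j$ during steps $t_j+1,\dots,t$. Reading the choices of coordinates backwards gives $\mathbb E\nu_j\le p_j/p_{j+1}=R$ for $j<m$. Also $\mathbb E\nu_m=tp_m\le R$. Hence $\mathbb P(\nu_j>g)\le R/g$ for all $j$.

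Condition on the choices of coordinates, and suppose $\nu_j\le g$. The $\nu_j$ moves form a simple random walk from $o_j$ that stays in a tree. The increments of its $D_0$-distance from $o_j$ dominate independent signs that equal $-1$ with probability $1/\Delta$. With probability at least $1-2/\Delta$, all backward partial sums of these signs are positive. In that case the last position is strictly farther from $o_j$ than every earlier one. By (3), the same holds for the distance $D$.

These events hold simultaneously for all $j$ with probability at least $1-m(R/g+2/\Delta)\ge1-\gamma$. Then $(o,X_t)$ is admissible. Given $s<t$, let $j$ be the highest coordinate that moves during steps $s+1,\dots,t$. Then $s\ge t_j$, the points $X_s$ and $X_t$ agree above $j$, and coordinate $j$ of $X_s$ is one of the earlier positions just considered. Thus $X_s\prec_oX_t$. ∎

To finish the proof, draw $\omega$ uniformly and independently of the walk. Condition on the trajectory, and suppose that $t$ is a record, witnessed by $o$. Flipping the bit $\omega_{o,X_t}$ changes none of the examples up to time $t$ and none of the labels before time $t$. It does flip the label at time $t$. Every learner therefore errs in round $t$ with conditional probability $1/2$, even if it sees the trajectory.

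For each $n\le R^m$, the expected number of mistakes in the first $n$ rounds is thus at least $(1-\gamma)n/2>\epsilon n$. This holds on average over $\omega$, and hence for some $\omega$. ∎

## A Supplementary material

Below, $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\pi)$. By reversibility, the Dirichlet form of the stationary walk satisfies
$$\mathcal E(u,v):=\langle u,(I-P)v\rangle=\tfrac12\,\mathbb E\,(u(X_0)-u(X_1))(v(X_0)-v(X_1)).$$

**Proof of Lemma 4.2.** Put $L=R^j-1\ge R^j/2$ and $K=(I+L(I-P))^{-1}$. Summing the geometric series shows that $K$ is a Markov kernel with positive entries, and that $G_j=KP$. It therefore suffices to prove the bound with $K$ in place of $G_j$.

For $y\in V$, let $u_y(x)=K(x,y)/\pi(y)$. Then $0<u_y\le1/\pi(y)$, $\langle u_y,1\rangle=1$, and
$$L(I-P)u_y=\mathbf 1_y/\pi(y)-u_y .$$
Jensen's inequality gives $\langle u_y,\log u_y\rangle\ge0$. Using $(\sqrt s-\sqrt t)^2\le\frac14(s-t)(\log s-\log t)$ for $s,t>0$, we obtain
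$$\mathcal E(\sqrt{u_y},\sqrt{u_y})\le\frac14\mathcal E(\log u_y,u_y)=\frac{\log u_y(y)-\langle u_y,\log u_y\rangle}{4L}\le\frac{\log(1/\pi(y))}{4L}. \tag{4}$$

For $\lambda\in[-1,1]$ and integers $t\ge0$ we have $1-\lambda^t\le t(1-\lambda)$. By the spectral theorem, every function $v$ satisfies
$$\mathbb E(v(X_0)-v(X_t))^2=2\langle v,(I-P^t)v\rangle\le2t\,\mathcal E(v,v).$$
The pair $(Y_i,Y_{i'})$ has the law of $(X_0,X_\sigma)$, where $\sigma$ is independent of the walk and $\mathbb E\sigma\le\mathrm{span}(a)$. Together with (4), this gives
$$\mathbb E\,\mathsf H\big(K(Y_i,\cdot),K(Y_{i'},\cdot)\big)^2=\sum_y\pi(y)\,\mathbb E\Big(\sqrt{u_y(X_0)}-\sqrt{u_y(X_\sigma)}\Big)^2\le\frac{\mathrm{span}(a)}{2L}\sum_y\pi(y)\log\frac1{\pi(y)} .$$
The last sum is at most $h$, and $2L\ge R^j$. ∎

**Proof of Theorem 3.3.** Fix a class $\mathcal C$ of VC dimension at most $d$. Let $B=T(\mathcal C,N,\epsilon/10)$ and $n=\lceil100Bh/\epsilon^2\rceil$. The walk starts at some vertex $x^*$, and $\pi(x^*)\ge N^{-2}$ because the graph is unweighted. We first show that a randomly placed block of $B$ steps is close in law to a stationary reversible walk with different edge weights.

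Let $\tau$ be geometric on $\{0,1,\dots\}$ with mean $n$, independent of the walk. Let $u>0$ be the density of $X_\tau$ with respect to $\pi$. By reversibility,
$$u=(I+n(I-P))^{-1}\mathbf 1_{x^*}/\pi(x^*).$$
Hence $\log u\le2h$ and $Pu\le(1+1/n)u$. For $\psi=\sqrt u$, Jensen's inequality gives $P\psi\le(1+1/n)^{1/2}\psi$. Define
$$\widetilde P(x,y)=\frac{P(x,y)\psi(y)}{P\psi(x)},\qquad\widetilde\pi(x)=\frac{\pi(x)\psi(x)P\psi(x)}{\langle\psi,P\psi\rangle}.$$
The kernel $\widetilde P$ is irreducible and reversible with respect to $\widetilde\pi$.

Let $\mu$ be the law of $(X_\tau,\dots,X_{\tau+B})$, and let $\widetilde\mu$ be the law of $B$ steps of the stationary $\widetilde P$-walk. On their common support,
$$\frac{\mu}{\widetilde\mu}(x_0,\dots,x_B)=\langle\psi,P\psi\rangle\,\frac{\psi(x_0)}{\psi(x_B)}\prod_{t=1}^{B-1}\frac{P\psi(x_t)}{\psi(x_t)} .$$
Since $\langle\psi,P\psi\rangle\le1$, it follows that
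$$\mathrm{KL}(\mu\|\widetilde\mu)\le\tfrac12\,\mathbb E\big[\log u(X_\tau)-\log u(X_{\tau+B})\big]+\frac B{2n}. \tag{5}$$

The density of $X_{\tau+B}$ is $P^Bu\le e^{B/n}u$. Therefore
$$-\mathbb E\log u(X_{\tau+B})\le\log\mathbb E\big[1/u(X_{\tau+B})\big]\le B/n\le1 .$$
Given $\tau\ge B$, the variable $\tau$ has the unconditional law of $\tau+B$. The expectation in (5) thus equals
$$\mathbb P(\tau<B)\Big(\mathbb E[\log u(X_\tau)\mid\tau<B]-\mathbb E\log u(X_{\tau+B})\Big)\le\frac Bn(2h+1).$$
As $h\ge1$, we conclude that $\mathrm{KL}(\mu\|\widetilde\mu)\le2Bh/n$. By Pinsker's inequality, the total variation distance between $\mu$ and $\widetilde\mu$ is at most $\sqrt{Bh/n}\le\epsilon/10$.

Let $e(s)$ be the expected number of mistakes of the $B$-round learner when it is run afresh on rounds $s,\dots,s+B-1$. Its guarantee applies to the stationary $\widetilde P$-walk, so $\mathbb E\,e(\tau)\le\epsilon B/5$. For $s<n$ we have $\mathbb P(\tau=s)\ge1/(3n)$. Hence $\sum_{s<n}e(s)\le3\epsilon nB/5$.

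The final learner chooses a phase uniformly in $\{0,\dots,B-1\}$. It predicts arbitrarily until that round, and then runs the $B$-round learner afresh on consecutive blocks. Its expected number of mistakes in the first $n$ rounds is at most
$$B+\frac1B\sum_{s<n}e(s)\le B+\frac{3\epsilon n}5\le\epsilon n .\qquad∎$$
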